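\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Syl}{\mathrm{Syl}}

\begin{document}
\title[Coniveau filtration]{Coniveau filtration on the cohomology of alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the coniveau filtration on $H^*(\fA_n,\ZZ/p)$, whose top quotient is the stable cohomology, for every $n$ and every prime $p$, including $p=2$. It comes from an explicit decomposition of the mod $p$ motive of $B\fA_n$ into Tate motives.
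\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $G$ be a finite group and $p$ a prime. Varieties are complex, and (co)homology has coefficients in $\Lambda=\ZZ/p$ unless others are shown. Given $d$, choose a representation $V$ of $G$ whose free locus $V^L$ has a complement of codimension $>d$, so that $H^d(G)=H^d(V^L/G)$. The classes which vanish off some closed subset of codimension $\ge c$ in $V^L/G$ form a subspace $N^cH^d(G)$, independent of $V$. These subspaces are the \emph{coniveau filtration}. Its top quotient is the stable cohomology
\[
H^d_{\mathrm s}(G)=H^d(G)/N^1H^d(G).
\]
At the other end, $N^cH^{2c}(G)$ consists of the classes of algebraic cycles. The filtration is the one induced by the Bloch--Ogus spectral sequence $H^c(BG,\mathcal H^j)\Rightarrow H^{c+j}(G)$.

Bogomolov and B\"ohning \cite{BB} found the top quotient for alternating groups.

\begin{theorem}\label{tBB}
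Let $p$ be odd and $d>0$. Then $H^d_{\mathrm s}(\fA_n)$ has dimension one if $p=3$ and $n\in\{3d,3d+1\}$, and is zero otherwise.
\end{theorem}

For $p=2$, Serre \cite{Se} showed that the cohomological invariants of $\fA_n$ form a free module of rank $1+[n/4]$. These results, like the recent solution of Noether's problem for $\fA_n$ \cite{Noe}, concern the generic point of $V^L/\fA_n$.

Theorem \ref{tMain} below gives all steps of the filtration, in all degrees and for all $n$ and $p$. It says that the mod $p$ motive of $B\fA_n$ is a direct sum of Tate motives, and gives the multiplicities in closed form. So the Bloch--Ogus spectral sequence degenerates, and we obtain all the groups $H^c(B\fA_n,\mathcal H^j)$ and the whole mod $p$ motivic cohomology. Theorem \ref{tBB} and Serre's rank over $\CC$ are the case $c=0$. At the opposite end we find an isomorphism of graded rings
\[
CH^*(B\fA_n)/2\simeq H^*(\fA_n,\ZZ/2).
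\]
The proof in \cite{BB} rests on detection by abelian subgroups. This fails for the deeper steps of the filtration (Corollary \ref{cAbelian}), so we need a different method. We do not treat integral coefficients.

The closest earlier work beyond the generic point is the following. Totaro \cite{To} computed Chow rings of wreath products and symmetric groups, and Yagita \cite{Ya} studied coniveau in group cohomology by motivic methods. Symmetric powers of Tate motives were computed by Voevodsky \cite{Vo10}. Bachmann, Elmanto and Heller \cite{BEH2} computed mod $2$ extended powers of motivic spheres, and the resulting operations over algebraically closed fields are studied in \cite{BBDO}. Our Lemma \ref{lWreath} is a version of these computations, and we claim no novelty for it or for the case $p=2$ of Proposition \ref{pSymmetric}. The ring $H^*(\fA_n,\ZZ/2)$ was determined by Giusti and Sinha \cite{GS}, with the Gysin sequence of $\fA_n\subset\fS_n$ as one of the tools. Our main new step, in Section \ref{sDetection}, controls this double cover at the level of motives.

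\medskip

We recall the formalism we need. Let $\DM(G)$ be the category of motives with $\Lambda$-coefficients on the stack $BG$. It is the limit, over smooth schemes $S\to BG$, of the categories of modules over mod $p$ motivic cohomology on $S$; see \cite{KR}. Its unit is $\one$, written $\Lambda$ if $G=1$. A smooth $G$-variety or simplicial $G$-set $U$ has a motive $M(U)\in\DM(G)$. For a real representation $\psi$, we write $S^\psi$ for the reduced motive of its one-point compactification. We put $H^{d,q}(X)=\Hom(X,\one(q)[d])$.

\begin{itemize}
\item[(M1)] A homomorphism $f\colon H\to G$ gives a monoidal functor $f^*$ with a left adjoint $f_\sharp$, satisfying base change and the projection formula. Any homomorphism to the trivial group is called $\pi$, so $M(BG)=\pi_\sharp\one$. For $H\subset G$ the motive $M(G/H)$ is self-dual, and $\one\to M(G/H)\to\one$ is multiplication by the index. The Thom space of a complex representation of dimension $m$ has motive $\one(m)[2m]$, and its zero section gives the top Chern class.

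\item[(M2)] There is a symmetric monoidal norm functor
\[
\Nm\colon\DM(G)\to\DM(G\wr\ZZ/p),
\]
compatible with pull-backs and sifted colimits \cite[\S\S 5, 7, 14]{BH}, \cite{BEH1}. It sends $M(U)$ to $M(U^p)$, and similarly for pointed spaces and smash powers. Its restriction to $G^p$ is the external $p$-th power. The object $\Nm(\bigoplus X_i)$ is the sum of the $\Nm X_i$ and of \emph{cross terms}, induced from the objects $X_{i_1}\boxtimes\dots\boxtimes X_{i_p}$ on $G^p$, one for each free $\ZZ/p$-orbit of index tuples. Passing to the colimit over Borel approximations gives $\Nm f_\sharp M(U)=(f\wr\ZZ/p)_\sharp M(U^p)$, naturally in $U$.

\item[(M3)] Betti realization $\DM(G)\to D(\Lambda[G])$ commutes with $f^*$, $f_\sharp$ and $\otimes$, and takes $\Nm$ to the $p$-th tensor power. For $M\in\DM(1)$ we write $H_*(M)$ for the homology of its realization.

\item[(M4)] One has $H^{*,*}(\CC)=\Lambda[\tau]$ with $\tau$ of bidegree $(0,1)$, and
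\[
M(B\ZZ/p)=\bigoplus_{j\ge0}\Lambda(\lceil j/2\rceil)[j]
\]
by \cite[\S6]{Vo03}. By the Beilinson--Lichtenbaum theorem \cite{Vo11} and \cite{BO}, the cone of $\tau\colon\Lambda(q-1)\to\Lambda(q)$ on the Zariski site is $\mathcal H^q[-q]$, and $N^cH^d(G)$ is the image of $H^{d,d-c}(BG)$.
\end{itemize}

Call $M\in\DM(1)$ \emph{split} if it is a sum of motives $\Lambda(q)[d]$, with $d$ bounded below and finitely many summands for each $d$. Such a decomposition gives an \emph{adapted basis} of $H_*(M)$, each member having a degree $d$ and a \emph{weight} $q$. Let $F^qH_*(M)$ be the span of the members of weight $\ge q$. Our arguments rest on three lemmas.

\begin{lemma}\label{lSplit}
\begin{enumerate}
\item Morphisms between split motives are the same as graded maps on $H_*$ that preserve $F$. In particular, retracts of split motives are split.
\item Suppose $M(BG)=\bigoplus\Lambda(q)[d]^{\oplus a_{d,q}}$ is split. Then $N^cH^d(G)$ is the annihilator of $F^{d-c+1}H_d(G)$, and $H^{d,q}(BG)\simeq N^{d-q}H^d(G)$. The Bloch--Ogus spectral sequence degenerates at $E_2$, and
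\[
\dim N^cH^d(G)/N^{c+1}H^d(G)=\dim H^c(BG,\mathcal H^{d-c})=a_{d,d-c}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Tate motives are compact in $\DM(1)$. The group $\Hom(\Lambda(q)[d],\Lambda(q')[d'])$ is $\Lambda\tau^{q'-q}$ if $d=d'$ and $q'\ge q$, and is zero otherwise. Since $\tau$ realizes to an isomorphism, (1) follows. Thus an element of $H^{d,q}(BG)$ is a linear form on $H_d(G)/F^{q+1}$, and multiplication by $\tau$ is injective. Now (2) follows from (M4).
\end{proof}

Put $D_p=\pi_\sharp\Nm\colon\DM(1)\to\DM(1)$, so that $D_pM(BG)=M(B(G\wr\ZZ/p))$. Let $e_i$ be a generator of $H_i(\ZZ/p)$, and set
\[
\varphi(q,r)=\max\{pq,\ q+\lceil r/2\rceil\}.
\]

\begin{lemma}\label{lWreath}
Let $M$ be split, with $d\le2q$ for all its summands. Then $D_pM$ has the same properties. An adapted basis of $H_*(M)$ gives one of $H_*(D_pM)$, consisting of:
\begin{enumerate}
\item the classes $y_1\otimes\dots\otimes y_p$, one for each free orbit of tuples, whose weight is the sum of the weights of the $y_j$;
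\item the classes $e_i\otimes y^{\otimes p}$, $i\ge0$. If $y$ has degree $d$ and weight $q$, this class has degree $d+r$ and weight $\varphi(q,r)$, where $r=(p-1)d+i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (M2) we may take $M=\Lambda(q)[d]$. Put $w=2q-d$ and $l=w(p-1)$, and let $\rho$ be the reduced real regular representation of $\ZZ/p$. We have $\Nm(\Lambda(1)[2])=\one(p)[2p]$ and $\Nm(\Lambda[1])=S^\rho[1]$. Hence
\begin{equation}\label{eNorm}
\Nm M=S^{-w\rho}(pq)[2pq-w].
\end{equation}
Apart from the base point, the sphere $S^{w\rho}$ has one fixed $0$-cell and one free orbit of cells in each dimension $1,\dots,l$. After dualizing, we see that $D_pM$ is an iterated extension of $M(B\ZZ/p)(pq)[2pq-w]$ and of the $\Lambda(pq)[2pq-w-j]$, $1\le j\le l$.

These pieces contain exactly one Tate motive in each degree $\ge pd$. Also $H_*(D_pM)$ has dimension one in each such degree. So the connecting maps vanish on homology, hence vanish by Lemma \ref{lSplit}. The summand of degree $pd+i$ has weight $pq+\max\{0,\lceil(i-l)/2\rceil\}=\varphi(q,r)$. Finally $d+r\le2\varphi(q,r)$.
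\end{proof}

It follows that $M(BG)$ is split when $\Syl_p(G)$ is built from $\ZZ/p$ by direct products and wreath products with $\ZZ/p$. In that case $F^qH_*(G)$ is the image of $F^qH_*(\Syl_p(G))$.

Call an object of $\DM(G)$ \emph{free} if it is $\pi^*M$, with $M$ split and $d-q\to\infty$ along the summands of $M$.

\begin{lemma}\label{lFree}
If $X$ is free, $H^{*,*}(X)$ is a free $H^{*,*}(BG)$-module with one generator for each summand. Morphisms between free objects correspond bijectively to bigraded module homomorphisms in the opposite direction.
\end{lemma}

\begin{proof}
The first claim holds because $H^{*,*}(BG)$ vanishes in negative degrees. For the second it suffices to see that the sum $\bigoplus\one(q_i)[d_i]$ is also the product. This can be checked on smooth schemes over $BG$, against the compact generators $M(U)(a)[b]$. There it follows from the vanishing of $H^{d,q}(U)$ for $d>q+\dim U$.
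\end{proof}

\section{Detection at the prime $2$}\label{sDetection}

In this section $p=2$. Let $\fV\subset\fA_4$ be the Klein four group. Let $\partial\colon H_*(\fS_n)\to H_{*-1}(\fS_n)$ be the cap product with the sign character. We give $\ker\partial$ and $\operatorname{coker}\partial$ the filtrations induced by $F$. Our aim is the following theorem.

\begin{theorem}\label{tDetection}
Let $n\ge2$.
\begin{enumerate}
\item The motive $M(B\fA_n)$ is split.
\item The Gysin sequence $0\to\operatorname{coker}\partial\to H_*(\fA_n)\to\ker\partial\to0$ is exact on each $F^q$.
\item For $n\ge4$, a class in $H^*(\fA_n)$ has coniveau $\ge c$ if and only if its restrictions to the three subgroups
\[
\fS_{n-2}\simeq(\fS_2\times\fS_{n-2})\cap\fA_n,\qquad \Pi=\fV\wr\fS_{[n/4]},\qquad \Pi'=(12)\Pi(12)
\]
have coniveau $\ge c$. These restrictions are jointly injective.
\end{enumerate}
\end{theorem}

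We study $B\fS_n$ as a family over $BC$, where $C=\{\pm1\}$, with fibre $B\fA_n$. Let $\iota\colon1\to C$ be the inclusion, $\sigma$ the real sign representation, $P=\iota_\sharp\one$ and $Y=S^{-\sigma}$. There is a triangle
\begin{equation}\label{eY}
P[-1]\to Y\to\one\to P.
\end{equation}
Let $\xi$ generate $H^1(C)$. Let $u\in H^{1,1}(BC)$ and $v=c_1(\sigma_\CC)\in H^{2,1}(BC)$ be the lifts of $\xi$ and $\xi^2$. The realization of $Y$ is $\Lambda[-1]$, and that of $Y\to\one$ is $\xi$.

For a group $G$ with a character $\epsilon\colon G\to C$, put $[G]=\epsilon_\sharp\one\in\DM(C)$. For permutation groups $\epsilon$ is always the sign. Thus $\iota^*[\fS_n]=M(B\fA_n)$ for $n\ge2$. For $H\subset G$, the map $[H]\to[G]$ is a split epimorphism if the index is odd. It factors through $[K]\to[G]$ if $H$ is conjugate into $K$.

On $G\times H$ and on $G\wr\ZZ/2$ we use the product of the characters of the two factors. This applies in particular to $C\times C$ and to $\Gamma=C\wr\ZZ/2$. For $X,X'\in\DM(C)$ define
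\[
X*X'=\epsilon_\sharp(X\boxtimes X'),\qquad DX=\epsilon_\sharp\Nm X.
\]
By (M1) and (M2) we have the following rules:
\begin{gather*}
[G]*[H]=[G\times H],\qquad D[G]=[G\wr\ZZ/2],\\
P*X=X,\qquad \one*X=\pi^*\pi_\sharp X,\qquad \iota^*(X*X')=\pi_\sharp(X\otimes X'),\\
D\Bigl(\bigoplus X_i\Bigr)=\bigoplus DX_i\oplus\bigoplus_{i<j}X_i*X_j.
\end{gather*}

Let $\fD=\fV\rtimes\langle(12)\rangle\subset\fS_4$ and $\fV'=\langle(12),(34)\rangle\subset\fD$. Note that $P\otimes[\fD]=[\fV]$. For $a\ge0$ put
\begin{align*}
B_{2a}&=\one(2a)[4a], & Y_{2a}&=B_{2a}, & B'_{2a}&=B_{2a},\\
B_{2a+1}&=\one(2a+2)[4a+3], & Y_{2a+1}&=Y\otimes B_{2a+1}, & B'_{2a+1}&=B_{2a+1}(-1)[-2].
\end{align*}

\begin{lemma}\label{lDihedral}
One has $[\fD]=A\oplus\bigoplus_jY_j$, where $A=P\otimes\pi^*M$ with $M$ split. Let $[\fD]\to B=\bigoplus_jB_j$ be the map which is zero on $A$ and is induced by $Y\to\one$ on the $Y_j$ with $j$ odd. There is a map $\bigoplus_jB'_j\to[\fV']$ whose composite with $[\fV']\to[\fD]\to B$ is diagonal. Its $j$-th entry is $1$ for even $j$ and $v$ for odd $j$.
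\end{lemma}

\begin{proof}
The transposition $(12)$ interchanges two generators of $\fV$. So $\fD=\ZZ/2\wr C$ with base $\fV$, and $[\fD]=\Nm M(B\ZZ/2)$. The decomposition follows from (M2), (M4) and \eqref{eNorm}.

We have $\fV'=Z\times C$, where $Z\simeq\ZZ/2$ is the diagonal of the base. So $[\fV']=\pi^*M(BZ)$ is free. Let $\zeta$ generate $H^1(Z)$, and let $u',v'$ be the motivic lifts of $\zeta,\zeta^2$.

The projection $[\fD]\to Y_j$ realizes to the Evens norm of $\zeta^j$, which restricts to $(\zeta^2+\zeta\xi)^j$ on $\fV'$. Realization is injective on each $H^{d,q}(B\fV')$. Hence, with $b=v'(v'+v)$, the maps from $[\fV']$ to $B_{2a}$ and to $B_{2a+1}$ are the classes
\[
b^a\qquad\text{and}\qquad(vu'+uv')\,b^a.
\]
Since $b$ is monic in $v'$, the classes $b^a,\ u'b^a,\ v'b^a,\ u'v'b^a$ form a basis of $H^{*,*}(B\fV')$ over $H^{*,*}(BC)$. By Lemma \ref{lFree} they give a decomposition of $[\fV']$. We take the inclusion of the summands belonging to $b^a$ and $u'b^a$.
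\end{proof}

The map $v$ has no section, but $D(v)$ has one. The use of the centre in the proof comes from Duflot's theorem, in the form given by Broto and Henn \cite{BrH}.

\begin{lemma}\label{lCentre}
For $X=\one(q)[d]\in\DM(C)$, the map $D(v)\colon DX\to D(X(1)[2])$ is a split epimorphism.
\end{lemma}

\begin{proof}
Let $\psi$ be the two-dimensional real representation of $\Gamma$, and put $c_i=c_i(\psi_\CC)$. The norm of the zero section of $\sigma_\CC$ is the zero section of $\psi_\CC$. Therefore $D(v)=\epsilon_\sharp(c_2\otimes\Nm X)$.

Now let $Z$ be the centre of $\Gamma$, and let $m,\mathrm{pr}\colon Z\times\Gamma\to\Gamma$ be the multiplication and the projection. Since $m$ has a section, the counit $m_\sharp m^*\to\mathrm{id}$ is a split epimorphism. So it suffices to show that $\epsilon_\sharp m_\sharp m^*(c_2\otimes\Nm X)$ is a split epimorphism.

The object $\Nm X$ is pulled back from the quotient $\Gamma/C^2$. Thus $m^*\Nm X=\mathrm{pr}^*\Nm X$. Also $\epsilon\circ m=\epsilon\circ\mathrm{pr}$. By the projection formula our map is $\epsilon_\sharp(\gamma\otimes\Nm X)$, where
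\[
\gamma=\mathrm{pr}_\sharp(m^*c_2)\colon\ \pi^*M(BZ)\to\pi^*M(BZ)(2)[4]
\]
is a map of free objects of $\DM(\Gamma)$. On the module $H^{*,*}(B\Gamma)[v']\otimes\langle1,u'\rangle$, it induces multiplication by $m^*c_2=v'^2+c_1v'+c_2$. Division by this monic polynomial gives an $H^{*,*}(B\Gamma)$-linear left inverse. By Lemma \ref{lFree}, $\gamma$ has a section.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{pEight}
The map
\[
[\fD\times\fD]\oplus[\fV'\wr\ZZ/2]\oplus[\fV\wr\ZZ/2]\to[\fD\wr\ZZ/2]=D[\fD]
\]
is a split epimorphism.
\end{proposition}

\begin{proof}
Say that a map to $D[\fD]$ \emph{lifts} if it factors through the displayed map. Consider the composite $h\colon D[\fD]\to DB\to\bigoplus_jDB_j$. By Lemmas \ref{lDihedral} and \ref{lCentre},
\[
\bigoplus_jDB'_j\to D[\fV']\to D[\fD]\xrightarrow{\ h\ }\bigoplus_jDB_j
\]
is a split epimorphism. So $h$ has a section which lifts. It remains to show that the map from the fibre of $h$ to $D[\fD]$ lifts. This fibre is the sum of the cross terms, of $DA$, and of the fibres $\Theta_j$ of $DY_j\to DB_j$ for odd $j$.

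The cross terms lift to $[\fD]*[\fD]$. For any summand $X$ of $[\fD]$, the map $D(P\otimes X)\to D[\fD]$ lifts to $D(P\otimes[\fD])=[\fV\wr\ZZ/2]$. This takes care of $DA$, because $P\otimes A\to A$ has a section.

Let $j$ be odd. Then $B_j=S^\sigma\otimes Y_j$, so $\Nm B_j=S^\psi\otimes\Nm Y_j$. For a $\Gamma$-space $U$ write $\Theta(U)=\epsilon_\sharp(M(U)\otimes\Nm Y_j)$. Then $\Theta_j=\Theta(S^1)$, where $S^1$ is the unit circle of $\psi$. Let $\omega\in\Gamma$ be the element interchanging the two factors $C$, and let $\kappa$ generate the first factor. The circle has two orbits of vertices, $\Gamma/\langle\omega\rangle$ and $\Gamma/\langle\kappa\rangle$, and one free orbit of edges. This gives a triangle
\begin{equation}\label{eCircle}
\Theta(\Gamma)\to\Theta(\Gamma/\langle\omega\rangle)\oplus\Theta(\Gamma/\langle\kappa\rangle)\to\Theta_j.
\end{equation}
Both middle terms lift. Indeed, $M(\Gamma/\langle\omega\rangle)=\Nm P$, so the first is $D(P\otimes Y_j)$. The second maps to $DY_j$ through $\Theta(\Gamma/C^2)=Y_j*Y_j$.

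Since $\epsilon(\omega)=1$, the map $\Theta(\Gamma)\to\Theta(\Gamma/\langle\omega\rangle)$ is obtained by applying $\iota_\sharp$ to $M\otimes M\to D_2M$, where $M=\iota^*Y_j=\Lambda(j+1)[2j]$. By Lemma \ref{lWreath} this is the inclusion of the summand of lowest degree. So the first map in \eqref{eCircle} is a split monomorphism, and the second has a section. Hence $\Theta_j$ lifts.
\end{proof}

Put $\fV_4=\fV$ and $\fV_{2m}=\fV_m\wr\ZZ/2\subset\fA_{2m}$.

\begin{proposition}\label{pRetract}
The natural map $\bigoplus_H[H]\to[\fS_n]$ is a split epimorphism, where $H$ runs over the subgroups which are products of groups $\fS_1$, $\fS_2$, $\fD$ and $\fV_m$ acting on disjoint sets of letters.
\end{proposition}

\begin{proof}
We claim that for every power of two $m\ge8$, the map
\begin{equation}\label{eStep}
[\fS_{m/2}\times\fS_{m/2}]\oplus[\fV_m]\to[\fS_m]
\end{equation}
is a split epimorphism. For $m=8$ this follows from Proposition \ref{pEight}. Indeed, $\fD\wr\ZZ/2$ has odd index in $\fS_8$, and $\fV'\wr\ZZ/2$ has two orbits of length four.

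Assume the claim for $m$ and apply the functor $D$ to \eqref{eStep}. We obtain a split epimorphism
\[
[(\fS_{m/2}\times\fS_{m/2})\wr\ZZ/2]\oplus[\fS_{m/2}\times\fS_{m/2}\times\fV_m]\oplus[\fV_{2m}]\to[\fS_m\wr\ZZ/2].
\]
The group on the right has odd index in $\fS_{2m}$. The first two groups on the left are conjugate into $\fS_m\times\fS_m$. This proves the claim for $2m$.

The Young subgroup given by the binary expansion of $n$ has odd index in $\fS_n$, and $\fD$ has odd index in $\fS_4$. As $*$ preserves split epimorphisms, the proposition follows by induction.
\end{proof}

Let $\mathcal A$ be the class of objects
\[
(P\otimes\pi^*M_1)\oplus\pi^*M_2\oplus(Y\otimes\pi^*M_3),\qquad M_1,M_2,M_3\text{ split}.
\]
It contains $[\fS_1]=P$, $[\fS_2]=\one$, $[\fD]$ and $[\fV_m]=P\otimes\pi^*M(B\fV_m)$. By (M4), \eqref{eNorm} and Lemma \ref{lWreath}, the motives $\pi_\sharp\one$ and $\pi_\sharp Y$ are split, with adapted bases
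\begin{equation}\label{eBases}
(e_i)_{i\ge0}\quad\text{and}\quad(e_i)_{i\ge-1},\qquad e_i\text{ of degree $i$ and weight }\lceil i/2\rceil.
\end{equation}
In both cases $\xi\cap e_i=e_{i-1}$, where a class outside the stated range is zero.

\begin{lemma}\label{lClosed}
The class $\mathcal A$ is closed under $*$.
\end{lemma}

\begin{proof}
In view of the rules for $P*X$ and $\one*X$, only $Y*Y$ has to be considered. From \eqref{eY} we get a triangle
\[
Y[-1]\to Y*Y\to\one*Y\xrightarrow{\ g\ }Y,
\]
where $\one*Y=\pi^*\pi_\sharp Y$ is a sum of Tate objects. We show that $g=0$.

The restriction $H^{*,*}(BC)\to H^{*,*}(\CC)$ is onto. So by \eqref{eY}, $\Hom(\one(q)[d],Y)$ injects into $\Hom(\one(q)[d],\one)$, on which realization is injective. It is therefore enough to show that the realization of $g$ vanishes. There $Y$ becomes $\one[-1]$. Hence $g$ becomes a shift of the pull-back to $BC$ of the transfer $C_*(BC,\Lambda)\to\Lambda$. This transfer is zero on homology, hence zero in $D(\Lambda)$.
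\end{proof}

\begin{proof}[Proof of Theorem \ref{tDetection}]
By Proposition \ref{pRetract} and Lemma \ref{lClosed}, $[\fS_n]$ is a retract of an object of $\mathcal A$. For $X\in\mathcal A$ the motives $\iota^*X$ and $\pi_\sharp X$ are split. This proves (1).

For any retract $X$ of an object of $\mathcal A$, the maps $\one\to P\to\one$ give filtered maps
\[
H_*(\pi_\sharp X)\to H_*(\iota^*X)\to H_*(\pi_\sharp X).
\]
They form a natural long exact sequence with $\partial=\xi\cap-$. Statement (2) for this sequence passes to sums, twists, shifts and retracts. So we need only check it for $P$, $\one$ and $Y$. For $P$ all classes have weight zero. For $\one$ and $Y$, \eqref{eBases} shows that $\partial$ is onto and that its kernel is spanned by a class of weight zero. The motive $\iota^*X$ is $\Lambda$ or $\Lambda[-1]$, also of weight zero. This proves (2).

For (3), we first show that for $X\in\mathcal A$ the map
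\begin{equation}\label{eReplace}
\pi_\sharp([\fV]\otimes X)\oplus\pi_\sharp([\fV']\otimes X)\to\pi_\sharp([\fD]\otimes X)
\end{equation}
is a split epimorphism. If $X=P$, the first summand suffices, because $P\otimes P\to P$ has a section. Let $X=\one$ or $Y$. By \eqref{eBases}, $v\colon\pi_\sharp X\to\pi_\sharp X(1)[2]$ has a section. By Lemma \ref{lDihedral}, the map $\pi_\sharp([\fD]\otimes X)\to\pi_\sharp(B\otimes X)$ then has a section which factors through $\pi_\sharp([\fV']\otimes X)$. The fibre of $[\fD]\to B$ is of the form $P\otimes\pi^*M$, so it maps to $[\fD]$ through $[\fV]$. This proves the assertion.

Apply $\iota^*$ to Proposition \ref{pRetract}. Using \eqref{eReplace}, replace the factors $\fD$ one at a time by $\fV$ or by $\fV'=\fS_2\times\fS_2$. We get a split epimorphism onto $M(B\fA_n)$ from a sum of motives $\iota^*[H]$, where each $H$ is a product of groups $\fS_1$, $\fS_2$, $\fV_m$. If $H$ has a factor $\fS_2$, it is conjugate in $\fS_n$ into $\fS_2\times\fS_{n-2}$. Otherwise it is conjugate into $\Pi$. Since $\iota^*[\Pi]=M(B\Pi)\oplus M(B\Pi')$, the map
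\[
M(B\fS_{n-2})\oplus M(B\Pi)\oplus M(B\Pi')\to M(B\fA_n)
\]
is a split epimorphism of split motives. It is therefore surjective on each $F^q$, and (3) follows from Lemma \ref{lSplit}.
\end{proof}

\section{Coniveau filtration of alternating groups}\label{sMain}

Now $p$ is again any prime. We first recall the homology of symmetric groups, following \cite[I.1, I.2, I.4]{CLM}. Let $\eta\in\{0,1\}$, with $\eta=0$ if $p=2$, and put
\[
\mathcal R_\eta=\bigoplus_{n\ge0}H_*(\fS_n,\sgn^\eta).
\]
If the degrees in the $n$-th summand are raised by $\eta n$, this becomes the homology of the free $E_\infty$-algebra on one class of degree $\eta$. That class is the generator $x\in H_0(\fS_1)$.

We index the Dyer--Lashof operations by the amount by which they raise the unshifted degree. So for $y\in H_d(\fS_n,\sgn^\eta)$ we have $Q^{(r)}y\in H_{d+r}(\fS_{pn},\sgn^\eta)$. If $p=2$, then $Q^{(r)}=Q^r$. If $p$ is odd, then
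\[
Q^{(r)}y=\beta^\delta Q^{\lambda+\eta n/2}y\quad\text{for } r=2\lambda(p-1)-\delta,\quad \delta\in\{0,1\},\quad \lambda+\eta n/2\in\ZZ,
\]
and $Q^{(r)}y=0$ for all other $r$. Put $i=r-(p-1)d$. Up to a nonzero scalar, $Q^{(r)}y$ is the image of $e_i\otimes y^{\otimes p}$. It is zero for $i<0$ and equals $y^p$ for $i=0$.

\begin{definition}
A \emph{word} of type $\eta$ is a sequence $I=(r_1,\dots,r_k)$, $k\ge0$, of nonnegative integers. For odd $p$ we require each $r_j$ to be congruent to $\eta(p-1)$ or $\eta(p-1)-1$ modulo $2(p-1)$. Put
\[
d_0=q_0=0,\qquad d_j=d_{j-1}+r_j,\qquad q_j=\max\{pq_{j-1},\ q_{j-1}+\lceil r_j/2\rceil\},
\]
and
\[
d(I)=d_k,\qquad q(I)=q_k,\qquad m_I=z^{p^k}t^{d(I)}s^{q(I)},\qquad x_I=Q^{(r_k)}\cdots Q^{(r_1)}x.
\]
The word is \emph{admissible} if $r_{j+1}\le pr_j$ for all $j$. It is \emph{basic} if it is empty, or if it is admissible and $r_k>(p-1)d_{k-1}$.
\end{definition}

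Every word has $d(I)\le2q(I)$, and a basic word has $r_j>(p-1)d_{j-1}$ for all $j$. By \cite[I.4.1]{CLM}, $\mathcal R_\eta$ is the free graded commutative algebra on the $x_I$ with $I$ basic. For $p=2$ this means polynomial. For odd $p$ the parity of $x_I$ is that of $d(I)+\eta$. We assign to a monomial in these generators the sum of the numbers $q(I)$ of its factors, and call this its \emph{formal weight}.

\begin{theorem}\label{tMain}
For every $n\ge2$ and every prime $p$,
\[
M(B\fA_n)\simeq\bigoplus_{d,q}\Lambda(q)[d]^{\oplus a_{d,q}},
\]
where $a_{d,q}$ is the coefficient of $z^nt^ds^q$ in the series $\Phi$ below. Consequently $H^{d,q}(B\fA_n)\simeq N^{d-q}H^d(\fA_n)$, the Bloch--Ogus spectral sequence degenerates at $E_2$, and
\[
\dim N^cH^d(\fA_n)/N^{c+1}H^d(\fA_n)=\dim H^c(B\fA_n,\mathcal H^{d-c})=a_{d,d-c}.
\]
\begin{enumerate}
\item If $p$ is odd, then
\[
\Phi=\sum_{\eta=0}^1\ \prod_{d(I)+\eta\ \mathrm{even}}\frac1{1-m_I}\ \prod_{d(I)+\eta\ \mathrm{odd}}(1+m_I),
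\]
where $I$ runs over the basic words of type $\eta$. The space $N^cH^d(\fA_n)$ is the annihilator of the monomials of formal weight $>d-c$ in
\[
H_d(\fA_n)=H_d(\fS_n)\oplus H_d(\fS_n,\sgn).
\]
\item If $p=2$, then
\[
\Phi=(1+z)\,L\cdot\left(2+\frac{(1-t^2s)(T-1)-t(1-s)(E-1)}{1+ts}\right),
\]
where
\[
T=\prod_{i\ge0}\frac1{1-z^2t^is^{\lceil i/2\rceil}},\qquad E=\prod_{i\ \mathrm{odd}}\frac1{1-z^4t^{2i}s^{i+1}},\qquad L=\prod_I\frac1{1-m_I},
\]
and $I$ runs over the basic words of length $\ge2$. The spaces $N^cH^d(\fA_n)$ themselves are given by Theorem \ref{tDetection}\,(3).
\end{enumerate}
\end{theorem}

The filtration for the three subgroups in Theorem \ref{tDetection} is explicit by Lemma \ref{lWreath} and Proposition \ref{pSymmetric} below. As an example, for $p=2$ and $n=4$ the coefficient of $z^4$ is
\[
1+t^2s^2+2t^3s^2+t^4s^2+2t^5s^3+t^6(2s^3+s^4)+\cdots.
\]

We divide the proof into steps. Let $W^q\subset\mathcal R_\eta$ be the span of the monomials of formal weight $\ge q$. Clearly $W^qW^{q'}\subset W^{q+q'}$.

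\begin{lemma}\label{lAdem}
One has $Q^{(r)}W^q\subset W^{\varphi(q,r)}$.
\end{lemma}

\begin{proof}
The operations are additive. The function $\varphi$ is increasing in $q$, and
\[
\varphi(q+q',r+r')\le\varphi(q,r)+\varphi(q',r').
\]
By the Cartan formula it is therefore enough to show that $x_I\in W^{q(I)}$ for every word $I$.

Suppose first that $I$ is admissible. We use induction on its length. If $I$ is basic there is nothing to prove. Otherwise either $x_I=0$, or $r_k=(p-1)d_{k-1}$ and $x_I=x_{I'}^p$ with $I'=(r_1,\dots,r_{k-1})$. In the latter case $q(I)=pq(I')$, because $d(I')\le2q(I')$.

Any word is reduced to admissible ones by finitely many Adem relations. It remains to see that these do not lower $q(I)$. With $h(r)=\lceil r/2\rceil$ we have
\[
\varphi(\varphi(q,a),b)=\max\{p^2q,\ pq+ph(a),\ pq+h(b),\ q+h(a)+h(b)\}.
\]
Let $b>pa$, and let $Q^{(b')}Q^{(a')}$ occur in the Adem relation for $Q^{(b)}Q^{(a)}$. It suffices to prove
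\begin{equation}\label{eAdem}
ph(a)\le h(b)\le ph(a'),\qquad h(a)+h(b)\le h(a')+h(b').
\end{equation}

For odd $p$ we have $h(r)=\lambda(p-1)$. The Adem relations rewrite composites with upper indices $(j,l)$, where $j\ge pl$, in terms of composites with upper indices $(j+l-i,i)$, where $pi\ge j$. The shifts $\eta pn/2$ and $\eta n/2$ of the outer and inner index cancel in these inequalities. This gives \eqref{eAdem}.

For $p=2$ the relation is
\[
Q^bQ^a=\sum_{2i\ge b}\binom{i-a-1}{2i-b}Q^{a+b-i}Q^i.
\]
The first part of \eqref{eAdem} follows from $2a<b\le2i$. The second can fail only if $a$ and $b$ are odd and $i$ is even, and then the binomial coefficient is even.
\end{proof}

\begin{proposition}\label{pSymmetric}
The image of $F^qH_*(\Syl_p(\fS_n))$ in $H_*(\fS_n,\sgn^\eta)$ is the intersection of this group with $W^q$. In particular $F=W$ on $H_*(\fS_n)$.
\end{proposition}

\begin{proof}
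By Lemma \ref{lWreath}, $H_*(\Syl_p(\fS_n))$ has an adapted basis built from the class of a point by external products and by the operations $y\mapsto e_i\otimes y^{\otimes p}$. In $\mathcal R_\eta$ these become products and multiples of the $Q^{(r)}$. So the image lies in $W^q$, by Lemma \ref{lAdem}.

Conversely, a generator $x_I$ comes from a class of weight $q(I)$ on $\Syl_p(\fS_{p^k})$. A monomial of formal weight $q$ therefore comes from a class of weight $q$ on a product of such groups. That product is conjugate into $\Syl_p(\fS_n)$.
\end{proof}

For $p=2$ we need one more computation. Let $y_i$ be the generator of $H_i(\fS_2)$, so that $y_0=x^2$ and $y_i=x_{(i)}$ for $i>0$. Let $\mathcal Y_m$ be the space of forms of degree $m$ in $\mathcal Y=\Lambda[y_0,y_1,\dots]$. The sign character of a Young subgroup is the sum of those of its factors, so $\partial$ is a derivation of $\mathcal R_0$. It satisfies $\partial y_i=y_{i-1}$ and $\partial y_0=0$. Let $T_m$ and $E_m$ be the coefficients of $z^{2m}$ in $T$ and $E$.

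\begin{lemma}\label{lKernel}
Let $m\ge1$. Then $\partial$ is surjective on $\mathcal Y_m$, and the associated graded space of its kernel has Poincar\'e series
\[
\frac{(1-t^2s)T_m-t(1-s)E_m}{1+ts}.
\]
\end{lemma}

\begin{proof}
The dual of $\mathcal Y_m$ is the ring of symmetric polynomials in $m$ variables, and $\partial$ is dual to multiplication by their sum. So $\partial$ is onto.

Bigrade $\mathcal Y$ by degree and formal weight; then $\mathcal Y_m$ has series $T_m$. The map $\partial^2$ is the derivation $y_i\mapsto y_{i-2}$, homogeneous of bidegree $(-2,-1)$. Its kernel $\mathcal Y'\subset\mathcal Y_m$ is thus bigraded, with series $(1-t^2s)T_m$.

The derivation $\partial$ is the sum of a part which preserves the weight and a part $\partial_0$ of bidegree $(-1,-1)$. Here $\partial_0y_{2a+1}=y_{2a}$ and $\partial_0y_{2a}=0$. The map $\partial_0$ is a differential commuting with $\partial^2$. By the K\"unneth formula its homology on $\mathcal Y$ is $\Lambda[y_1^2,y_3^2,\dots]$. Let $\mathcal E$ be the intersection of this ring with $\mathcal Y_m$. It has series $E_m$ and is killed by $\partial$. The long exact sequence of
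\[
0\to\mathcal Y'\to\mathcal Y_m\xrightarrow{\ \partial^2\ }\mathcal Y_m\to0
\]
then shows that the homology of $(\mathcal Y',\partial_0)$ has series $(1+t)E_m$. If $J$ is the series of $\partial_0\mathcal Y'$, it follows that
\begin{equation}\label{eJ}
(1-t^2s)T_m=(1+ts)J+(1+t)E_m.
\end{equation}

For homogeneous $y\in\mathcal Y'$, the element $\partial y$ lies in $\ker\partial$, and it equals $\partial_0y$ modulo terms of higher weight. So the associated graded of $\ker\partial$ contains $\partial_0\mathcal Y'\oplus\mathcal E$, which has series $J+E_m$. For $s=1$, equation \eqref{eJ} gives $J+E_m=(1-t)T_m$, and this is the series of $\ker\partial$. So the inclusion is an equality. Solving \eqref{eJ} for $J$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Let $p$ be odd. Then $\fA_n$ and $\fS_n$ have the same Sylow subgroup. So $M(B\fA_n)$ is split, and $F^qH_*(\fA_n)$ is the image of $F^qH_*(\Syl_p(\fS_n))$. Conjugation by a transposition preserves $F$. Hence $F^q$ is the sum of its projections to the eigenspaces $H_*(\fS_n)$ and $H_*(\fS_n,\sgn)$. Proposition \ref{pSymmetric} identifies these projections, and (1) follows.

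Let $p=2$. The motive is split by Theorem \ref{tDetection}\,(1). By Proposition \ref{pSymmetric} we have, as filtered spaces,
\[
\mathcal R_0=\langle1,x\rangle\otimes\mathcal Y\otimes\Lambda[x_I: I\text{ basic of length}\ge2].
\]
We claim that $\partial x_I=0$ for the words in the last factor. Such an $x_I$ is the image of a class $e_i\otimes y^{\otimes2}$ on $\fS_m\wr\ZZ/2$, with $m$ even. The sign character of this group is the corestriction of a character of $\fS_m\times\fS_m$. The transfer of $e_i\otimes y^{\otimes2}$ to $\fS_m\times\fS_m$ is zero, since the transfer $H_*(\ZZ/2)\to H_*(1)$ is zero. The claim follows from the projection formula.

So $\partial$ acts through the factor $\mathcal Y$ only. By Lemma \ref{lKernel}, the associated graded spaces of $\operatorname{coker}\partial$ and $\ker\partial$ have series
\[
(1+z)L\qquad\text{and}\qquad(1+z)L\cdot\left(1+\frac{(1-t^2s)(T-1)-t(1-s)(E-1)}{1+ts}\right).
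\]
By Theorem \ref{tDetection}\,(2), $\Phi$ is their sum. For all $p$, the statements on cohomology follow from Lemma \ref{lSplit}.
\end{proof}

We finish with three consequences. The first two describe the ends of the filtration.

\begin{corollary}
Theorem \ref{tBB} holds. For $p=2$, the space $H^d_{\mathrm s}(\fA_n)$ has dimension one if $d=2i$ with $0\le i\le n/4$, and is zero otherwise.
\end{corollary}

\begin{proof}
We need the terms of $\Phi$ with $d=q$. For a basic word,
\[
d_j-q_j=\min\{d_j-pq_{j-1},\ d_{j-1}-q_{j-1}+[r_j/2]\},
\]
and $d_j>pd_{j-1}$. By induction $d_j\ge q_j$, and equality for $j\ge1$ forces $r_j=1$, hence $j=1$. So the only basic words with $d=q$ are the empty word and $(1)$.

For odd $p$, the word $(1)$ exists only if $p=3$ and $\eta=1$. Then $x$ is odd and $x_{(1)}$ is even. The monomials $x_{(1)}^d$ and $x\,x_{(1)}^d$ give Theorem \ref{tBB}.

For $p=2$ put $m=[n/2]$. The relevant part of the coefficient of $z^n$ is
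\[
\frac{1+ts+\dots+(ts)^l}{1+ts},
\]
where $l=m$ for odd $m$ and $l=m+1$ for even $m$. This equals $\sum_{0\le i\le n/4}(ts)^{2i}$.
\end{proof}

For $p=2$ this agrees with \cite{Se}. It does not agree with the longer list of classes quoted in \cite[Theorem 1.1]{BB}.

\begin{corollary}
The cycle map $CH^*(B\fA_n)/p\to H^{2*}(\fA_n)$ is injective. For $p=2$ its image is the set of squares, and squaring gives an isomorphism of graded rings $H^*(\fA_n,\ZZ/2)\simeq CH^*(B\fA_n)/2$.
\end{corollary}

\begin{proof}
Injectivity follows from Theorem \ref{tMain}, since $CH^q/p=H^{2q,q}$. Let $p=2$; we may assume $n\ge4$.

Consider the following property of a group: squaring is injective on its cohomology, and all squares are algebraic. It holds for $\ZZ/2$ and passes to direct products. It also passes from $G$ to $G\wr\ZZ/2$. Indeed, a basis of $H^*(G)$ gives a basis of $H^*(G\wr\ZZ/2)$, consisting of classes $\xi^i\Nm(a)$ and $\mathrm{cor}(a\otimes b)$. Their squares are $\xi^{2i}\Nm(a^2)$ and $\mathrm{cor}(a^2\otimes b^2)$, which are again independent and are algebraic. So the property holds for the Sylow subgroups of the three groups in Theorem \ref{tDetection}\,(3), and therefore for $\fA_n$.

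It remains to compare dimensions. The basic words with $d=2q$ are exactly the words $2I$ with $I$ basic. All terms of $T$ and $L$ have $d\le2q$, while $ts$ and all terms of $t(E-1)$ have $d<2q$. So the part of $\Phi$ with $d=2q$ is obtained from
\[
\Phi|_{s=1}=(1+z)\,L\cdot\bigl(2+(1-t)(T-1)\bigr)\big|_{s=1}
\]
by substituting $t^2s$ for $t$. Thus $\dim CH^q(B\fA_n)/2=\dim H^q(\fA_n)$.
\end{proof}

\begin{corollary}\label{cAbelian}
There is a class in $H^{35}(\fA_{16},\ZZ/2)$ which does not lie in $N^{16}$, although its restriction to every abelian subgroup does.
\end{corollary}

\begin{proof}
The word $I=(3,5,9,18)$ is basic, with $d(I)=35$ and $q(I)=20$. Let $a\in H^{35}(\fS_{16})$ be dual to $x_I$ in the basis of monomials. Since $\partial x_I=0$, Theorem \ref{tDetection}\,(2) lifts $x_I$ to $F^{20}H_{35}(\fA_{16})$. So the restriction of $a$ to $\fA_{16}$ is not in $N^{16}$.

The class $a$ vanishes on all products in $\mathcal R_0$ of classes with $0<n<16$. It therefore restricts to zero on every intransitive subgroup. A transitive abelian subgroup has order $16$, so it has rank at most four. Its cohomology is spanned by monomials consisting of first Chern classes and at most four classes of degree one. In degree $35$ such a monomial contains at least $16$ Chern classes, so it lies in $N^{16}$.
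\end{proof}

\end{document}
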